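\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{On the maximal order of the height of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(x)$ be the greatest height of a cyclotomic polynomial $\Phi_n$ with $n\le x$, and let $L=\log x$, $\ell=\log\log x$. The bounds of Bateman (1949) and Vaughan (1974) for $\log\log A(x)$ agree in the leading term and differ in the next one. We close this gap by proving that
$$\log\log A(x)=(\log2)\left(L/\ell+L/\ell^2\right)+O(L/\ell^3).$$
The same formula holds for inverse cyclotomic polynomials and, with $\log3$ in place of $\log2$, for the divisors of $z^n-1$.

For the largest and the smallest value of $\Phi_n$ on $[-1,1]$ we also find the third term. Finally, we characterize the sequences of integers along which the height has maximal order.
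\end{abstract}

\maketitle

\section{Introduction}

For $n>1$ the $n$-th cyclotomic polynomial is
\begin{equation}\label{prod}
\Phi_n(z)=\prod_{d\mid n}(1-z^d)^{\mu(n/d)}.
\end{equation}
The height of a polynomial is the largest absolute value of its coefficients. Let $A_n$ be the height of $\Phi_n$, let $C_n$ be the height of the inverse cyclotomic polynomial $(z^n-1)/\Phi_n(z)$ (see \cite{Moree}), and let $B_n$ be the greatest height of a divisor of $z^n-1$ in $\mathbb Z[z]$. For $n\ge3$ the polynomial $\Phi_n$ is positive on the real line, and we put
$$R_n^+=\max_{-1\le z\le1}\Phi_n(z),\qquad R_n^-=\max_{-1\le z\le 1}\frac1{\Phi_n(z)}.$$
We are interested in the growth of $A(x)=\max_{n\le x}A_n$ and of the similarly defined functions $B(x)$, $C(x)$ and $R^\pm(x)$. Throughout the paper $p$ denotes a prime, $\omega(n)$ is the number of primes dividing $n$, and
$$L=\log x,\qquad \ell=\log\log x.$$

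The problem of finding the size of $A(x)$ goes back to P. Erd\H{o}s \cite{E46}. P. T. Bateman \cite{Bat} showed that $\log A_n\le2^{\omega(n)-1}\log n$. Together with the maximal order of $\omega(n)$ this gives
\begin{equation}\label{oldupper}
\log\log A(x)\le(\log2)\left(\frac L\ell+(1+o(1))\frac L{\ell^2}\right).
\end{equation}
Erd\H{o}s \cite{E49} proved that $\log\log A(x)\gg L/\ell$. Later \cite{E57} he obtained this bound from the values of $\Phi_n$ on the interval $(0,1)$, and he conjectured that the right constant is $\log2$.

R. C. Vaughan \cite{Vau} proved the conjecture for $A(x)$ by leaving the real axis for the fifth roots of unity (see \cite{BHM} for another proof). His $n$ is the product of the primes $p\equiv\pm2\pmod5$ up to a given bound. Only half of the primes are used, so the construction gives
\begin{equation}\label{oldlower}
\log\log A(x)\ge(\log2)\left(\frac L\ell+(1-\log2+o(1))\frac L{\ell^2}\right).
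\end{equation}
We know of no improvement of (\ref{oldupper}) or (\ref{oldlower}); see the survey \cite{Sanna}. For the divisors of $z^n-1$, C. Pomerance and N. C. Ryan \cite{PR} found the leading term $(\log3)L/\ell$.

We prove that Bateman's second term is the correct one. It is convenient to use the logarithmic integral
$$\li L=\frac L\ell+\frac L{\ell^2}+\frac{2L}{\ell^3}+O\left(\frac L{\ell^4}\right).$$
Our main results are as follows.

\begin{theorem}\label{main}
As $x\to\infty$, we have
$$-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}\le\log\log A(x)-(\log2)\li L\le O\left(\frac L{\ell^4}\right).$$
In particular,
$$\log\log A(x)=(\log2)\left(\frac L\ell+\frac L{\ell^2}\right)+O\left(\frac L{\ell^3}\right).$$
The same is true for $C(x)$.
\end{theorem}

\begin{theorem}\label{div}
As $x\to\infty$, we have
$$-\left(\frac{\pi^2}{12}+o(1)\right)\frac L{\ell^3}\le\log\log B(x)-(\log3)\li L\le O\left(\frac L{\ell^4}\right).$$
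\end{theorem}

\begin{theorem}\label{real}
For both choices of the sign, as $x\to\infty$, we have
$$\log\log R^\pm(x)=(\log2)\li L-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}.$$
\end{theorem}

\begin{theorem}\label{which}
Let $n$ tend to infinity along any sequence. Then
$$\log\log A_n\sim(\log2)\frac{\log n}{\log\log n}\quad\text{if and only if}\quad\omega(n)\sim\frac{\log n}{\log\log n}.$$
The same is true for $C_n$.
\end{theorem}

The lower bounds in Theorems \ref{main}, \ref{div} and \ref{real} all come from the product of the first primes and from points of $(0,1)$. Thus the interval used by Erd\H{o}s already gives the constant $\log2$. Since $\Phi_n$ is reciprocal, $1/R_n^-$ is the minimum of $\Phi_n$ on the whole real line, which was bounded from below in \cite{FLW}. Theorem \ref{real} gives its minimal order. Theorem \ref{which} may be compared with the lower bound of S. Konyagin, H. Maier and E. Wirsing \cite{KMW}. Their bound applies to integers with far fewer prime factors, but it has the constant $\frac12\log2$ in place of $\log 2$.

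We do not determine the third term for $A(x)$, $B(x)$ or $C(x)$. In the last section we show that any saving of order $L/\ell^3$ in the upper bound of Theorem \ref{main} would have a strong consequence for the least prime quadratic residue.

Our method rests on the Mellin transform of $\log\Phi_n(e^{-s})$. Transforms of this kind appear in Vaughan's work on the subject. We evaluate the transform on the imaginary axis, where the function $p\mapsto p^{it}$ takes the place of the character modulo $5$. For a suitable small $t$ this function is close to $-1$ at almost all primes up to a given bound, so no primes have to be discarded. The use of the products $\prod_{p\mid n}(1-p^{it})$ to study sums of $\mu(d)$ over divisors is classical (see \cite{HT}).

\section{Preliminaries}

We use the prime number theorem in the form
$$\pi(y)=\li y+O\left(\frac y{\log^4y}\right),\qquad\sum_{p\le y}\log p=y+O\left(\frac y{\log^4y}\right).$$
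It implies that
\begin{equation}\label{pnt}
\frac L\ell+\sum_{p\le L}\left(1-\frac{\log p}\ell\right)=\li L+O\left(\frac L{\ell^4}\right).
\end{equation}
It also implies that $\pi(ye^{-v})\sim e^{-v}\pi(y)$ for every fixed $v\ge0$. In other words, the numbers $\log(y/p)$, $p\le y$, have the limiting distribution $e^{-v}\,dv$. Uniformly for $0\le v\le\frac12\log y$ we have
\begin{equation}\label{tail}
\pi(ye^{-v})\ll e^{-v}\pi(y).
\end{equation}
We also need the Brun--Titchmarsh inequality \cite{MV}, which states that $\pi(u+h)-\pi(u)\le2h/\log h$ for $u>0$ and $h>1$.

For a square free $n>1$, $s>0$ and real $t$, put
$$U_n(s)=\log\Phi_n(e^{-s}),\qquad F_n(t)=\prod_{p\mid n}|1-p^{-it}|=\prod_{p\mid n}2\left|\sin\frac{t\log p}2\right|.$$
For $t\ne0$ put $G(t)=|\Gamma(it)\zeta(1+it)|$. Recall that $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$, that $\zeta$ has a simple pole at $1$ and no zeros on the line $\operatorname{Re}w=1$, and that $\zeta(1+it)\ll\log(2+|t|)$ for $|t|\ge1$. Hence there is an absolute constant $c>0$ such that
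\begin{equation}\label{G}
G(t)\ge2c\quad(0<t\le1),\qquad G(t)\ll t^{-2}e^{-|t|}\quad(t\ne0).
\end{equation}

Our starting point is the following lemma.

\begin{lemma}\label{mellin}
Let $n$ be square free with $\omega(n)\ge3$. Then $|U_n(s)|\le n^2s$ for $s>0$, and $|U_n(s)|\le4e^{-s}$ for $s\ge1$. Moreover,
$$\int_0^\infty U_n(s)\frac{ds}s=0\qquad\text{and}\qquad\left|\int_0^\infty U_n(s)s^{it}\frac{ds}s\right|=G(t)F_n(t)\quad(t\neq0).$$
\end{lemma}

The vanishing of the first integral forces $U_n$ to take large values of both signs. This leads to the next lemma.

\begin{lemma}\label{lower}
Let $n$ be square free with $k=\omega(n)\ge3$, and let $0<t\le1$. If $X$ is any of the numbers $A_n$, $C_n$, $R_n^+$, $R_n^-$, then
\begin{equation}\label{lowA}
\log X\ge\frac{cF_n(t)-3}{2\log n}-\log(2n^2).
\end{equation}
Also,
\begin{equation}\label{lowB}
\log B_n\ge\frac1{2\log n}\left(c\prod_{p\mid n}\left(1+|1-p^{-it}|\right)-O(2^k)\right)-\log n.
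\end{equation}
\end{lemma}

We evaluate these products when $n$ is the product of the first primes.

\begin{lemma}\label{primorial}
Let $a\in\{0,1\}$ and $t=\pi/(\log y-1)$. As $y\to\infty$, we have
$$\sum_{p\le y}\log\left(a+|1-p^{-it}|\right)=\pi(y)\log(a+2)-\left(\frac{\pi^2}{4(a+2)}+o(1)\right)\frac y{\log^3y}.$$
\end{lemma}

For Theorem \ref{real} we must know that no other choice of $n$ and of a moderate $t$ does better.

\begin{lemma}\label{extremal}
Uniformly for square free $1<n\le x$ and $|t|\le L/\ell^{5/2}$, we have
$$\log F_n(t)\le(\log2)\li L-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}.$$
\end{lemma}

Lemmas \ref{mellin}--\ref{extremal} are proved in the next section. The remaining two lemmas are standard (compare \cite{Bat,PR,Ram}), and we include their short proofs. By $\tau$ we denote the divisor function.

\begin{lemma}\label{trivial}
For $n>1$ we have
$$\max\{\log A_n,\log C_n\}\le2^{\omega(n)}\log n,\qquad\log B_n\le2\tau(n^2)\log n.$$
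\end{lemma}

\begin{proof}
By (\ref{prod}), each of $\Phi_n$ and $1/\Phi_n$ is a product of $2^{\omega(n)}$ power series with coefficients in $\{-1,0,1\}$. Therefore their coefficients at $z^j$, $j<n$, have absolute value at most $n^{2^{\omega(n)}}$. Up to sign, these include all coefficients of $\Phi_n$ and of $(z^n-1)/\Phi_n$. This proves the first bound.

For $d\mid n$ the polynomial $\Phi_d$ has at most $n$ terms, so the sum of the absolute values of its coefficients is at most $n^{2\cdot2^{\omega(d)}}$. This sum is submultiplicative, and every divisor of $z^n-1$ is, up to sign, a product of distinct $\Phi_d$ with $d\mid n$. It remains to note that $\sum_{d\mid n}2^{\omega(d)}=\tau(n^2)$.
\end{proof}

\begin{lemma}\label{omega}
For $n\le x$, both $\omega(n)$ and $\log\tau(n^2)/\log3$ are at most $\li L+O(L/\ell^4)$.
\end{lemma}

\begin{proof}
We have $\omega(n)\le L/\ell+\sum_{p\mid n}(1-\log p/\ell)$. The terms with $p>L$ are negative, so the first bound follows from (\ref{pnt}). Similarly,
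$$\frac{\log\tau(n^2)}{\log 3}\le\frac L\ell+\sum_{p^a\parallel n}\left(\frac{\log(2a+1)}{\log3}-\frac{a\log p}\ell\right).$$
Every term of the sum is at most $O(\log\ell)$, so the primes $p\le\sqrt L$ contribute at most $O(\sqrt L\log\ell)$. For $p>\sqrt L$ the inequality $2a+1\le3^{(a+1)/2}$ shows that the term is at most $1-\log p/\ell$. We apply (\ref{pnt}) again.
\end{proof}

\section{Proof of Lemmas \ref{mellin}, \ref{lower}, \ref{primorial} and \ref{extremal}}

\begin{proof}[Proof of Lemma \ref{mellin}]
Since $n$ is not a prime power, both $\sum_{d\mid n}\mu(n/d)$ and $\sum_{d\mid n}\mu(n/d)\log d$ vanish. By (\ref{prod}),
$$U_n(s)=\sum_{d\mid n}\mu(n/d)\log(1-e^{-ds})=\sum_{d\mid n}\mu(n/d)\log\frac{1-e^{-ds}}{ds}.$$
As $e^{-v}\le(1-e^{-v})/v\le1$ for $v>0$, the second expression gives
$$|U_n(s)|\le s\sum_{d\mid n}d\le n^2s.$$
For $s\ge1$ the first expression gives $|U_n(s)|\le2\sum_{d\ge1}e^{-ds}\le4e^{-s}$.

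It follows that $\int_0^\infty U_n(s)s^{w-1}ds$ converges absolutely and is holomorphic for $\operatorname{Re}w>-1$. For $\operatorname{Re}w>0$ we expand the logarithm and obtain
$$\int_0^\infty\log(1-e^{-ds})s^{w-1}ds=-\sum_{j\ge1}\frac{\Gamma(w)}{j(jd)^w}=-\Gamma(w)\zeta(1+w)d^{-w}.$$
Therefore
\begin{equation}\label{transform}
\int_0^\infty U_n(s)s^{w-1}ds=-\mu(n)\Gamma(w)\zeta(1+w)\prod_{p\mid n}(1-p^{-w}).
\end{equation}
The only singularity of $\Gamma(w)\zeta(1+w)$ in $\operatorname{Re}w>-1$ is a double pole at $0$, where the product has a zero of order $\omega(n)\ge3$. Thus (\ref{transform}) holds in this whole half-plane, and both sides vanish at $w=0$. Taking $w=it$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Write $v_+=\max\{v,0\}$. Let $d\mid n$ with $\omega(d)\ge3$, and fix a sign. By Lemma \ref{mellin} and (\ref{G}),
$$\int_0^\infty(\pm U_d(s))_+\frac{ds}s=\frac12\int_0^\infty|U_d(s)|\frac{ds}s\ge cF_d(t).$$
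By the bounds of Lemma \ref{mellin}, the ranges $s<n^{-2}$ and $s>1$ contribute at most $1+4/e<3$ to the left hand side. The remaining range has measure $2\log n$ with respect to $ds/s$. So for any set $\mathcal D$ of such divisors there exists $s\in[n^{-2},1]$ with
\begin{equation}\label{point}
\sum_{d\in\mathcal D}(\pm U_d(s))_+\ge\frac1{2\log n}\sum_{d\in\mathcal D}(cF_d(t)-3).
\end{equation}
Put $z=e^{-s}$, so that $1-z\ge1/(2n^2)$.

First take $\mathcal D=\{n\}$. We have $\Phi_n(z)^{\pm1}\le R_n^\pm$, as well as
$$\Phi_n(z)\le nA_n\qquad\text{and}\qquad\frac1{\Phi_n(z)}\le\frac{C_n(1+z+\ldots+z^{n-1})}{1-z^n}\le2n^2C_n.$$
Since each of $A_n$, $C_n$, $R_n^\pm$ is at least $1$, the inequality (\ref{lowA}) follows from (\ref{point}).

Now let $\mathcal D$ consist of all $d\mid n$ with $\omega(d)\ge3$, and choose the plus sign. Let $f$ be the product of those $\Phi_d$, $d\in\mathcal D$, for which $U_d(s)>0$. Then $f$ is a divisor of $z^n-1$ of degree less than $n$. The left hand side of (\ref{point}) equals $\log f(e^{-s})$, which is at most $\log(nB_n)$. Finally, $\#\mathcal D\le2^k$ and
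$$\sum_{d\in\mathcal D}F_d(t)=\prod_{p\mid n}\left(1+|1-p^{-it}|\right)-O(k^2).$$
This proves (\ref{lowB}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{primorial}]
Let $v_p=\log(y/p)$. Then
$$\frac{t\log p}2=\frac\pi2+\theta_p,\qquad\text{where}\quad\theta_p=\frac t2(1-v_p).$$
There are at most $y/\log^5y$ primes with $v_p>5\log\log y$. For them $t\log p/2$ lies between $t(\log2)/2$ and $\pi/2$, so $1/\log y\ll|1-p^{-it}|\le2$. Their contribution to either side of the formula is $O(y/\log^4y)$.

For the remaining primes $\theta_p\to0$ uniformly, and
$$\log\left(a+|1-p^{-it}|\right)=\log(a+2\cos\theta_p)=\log(a+2)-(1+o(1))\frac{t^2(1-v_p)^2}{4(a+2)}.$$
By the limiting distribution of the $v_p$ and the tail bound (\ref{tail}), the sum of $(1-v_p)^2$ over these primes is asymptotic to
$$\pi(y)\int_0^\infty(1-v)^2e^{-v}dv=\pi(y).$$
Since $t^2\pi(y)\sim\pi^2y/\log^3y$, the lemma follows.
\end{proof}

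\begin{proof}[Proof of Lemma \ref{extremal}]
As $F_n$ is even and $F_n(0)=0$, we may assume that $t>0$. Put $\lambda=(\log2)/\ell$ and $v_p=\log(L/p)$. Let $\delta_p$ be the distance from $t\log p/2$ to the set $\pi/2+\pi\mathbb Z$. Since $\cos\delta\le e^{-\delta^2/2}$ for $0\le\delta\le\pi/2$, and $\sum_{p\mid n}\log p\le L$, we have
\begin{align*}
\log F_n(t)&\le\sum_{p\mid n}\left(\log2-\frac{\delta_p^2}2\right)\le\lambda L+\sum_{p\mid n}\left(\lambda v_p-\frac{\delta_p^2}2\right)\\
&\le\lambda L+\sum_{p\le L}\left(\lambda v_p-\frac{\delta_p^2}2\right)_+.
\end{align*}
By (\ref{pnt}), the last expression equals $(\log2)\li L-D(t)+O(L/\ell^4)$, where
$$D(t)=\sum_{p\le L}\min\left\{\frac{\delta_p^2}2,\lambda v_p\right\}.$$
It remains to prove that
\begin{equation}\label{D}
D(t)\ge\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}\qquad\text{uniformly for }0<t\le L/\ell^{5/2}.
\end{equation}
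Fix $V\ge10$ and let $x$ be large in terms of $V$. In the rest of the proof the implied constants may depend on $V$.

\smallskip
\emph{Case 1: $0<t\le1/V$.} Let $\mathcal P$ be the set of primes with $1/V\le v_p\le V$. Then $\#\mathcal P\gg L/\ell$. If $\delta_p\ge1/V$ for every $p\in\mathcal P$, then $D(t)\gg L/\ell^2$, which is more than we need.

Otherwise some $\alpha\in\pi/2+\pi\mathbb Z$ is within $1/V$ of one of the numbers $t\log p/2$, $p\in\mathcal P$. These numbers belong to a subinterval of $[0,t\ell/2]$ of length at most $1/2$. Hence $\alpha$ is the point of $\pi/2+\pi\mathbb Z$ nearest to each of them, and $\alpha\ge\pi/2$. In particular,
$$t\ge t_0=\frac{\pi-2/V}\ell\qquad\text{and}\qquad\delta_p=\frac t2\left|v_p-\left(\ell-\frac{2\alpha}t\right)\right|\quad(p\in\mathcal P).$$
Let $b$ be the point of $[0,V]$ nearest to $\ell-2\alpha/t$. Then $\delta_p\ge t_0|v_p-b|/2$ for $p\in\mathcal P$. For large $x$ we also have $t_0^2(v_p-b)^2/8\le\lambda/V\le\lambda v_p$. Therefore
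$$D(t)\ge\frac{t_0^2}8\sum_{p\in\mathcal P}(v_p-b)^2\ge\frac{t_0^2}8\left(S_2-\frac{S_1^2}{S_0}\right),\qquad\text{where}\quad S_j=\sum_{p\in\mathcal P}v_p^j.$$
We have $S_j\sim I_jL/\ell$, where $I_j=\int_{1/V}^Vv^je^{-v}dv$. Thus
\begin{equation}\label{case1}
D(t)\ge\frac{(\pi-2/V)^2}8\left(I_2-\frac{I_1^2}{I_0}+o(1)\right)\frac L{\ell^3}.
\end{equation}

\smallskip
\emph{Case 2: $1/V<t\le L/\ell^{5/2}$.} Put $\varepsilon=\sqrt{\log\ell}/\ell$. If $L/4<p\le L/2$ and $\delta_p<\varepsilon$, then $\log p$ lies in one of $O(1+t)=O(t)$ intervals of length $4\varepsilon/t$. So $p$ lies in one of $O(t)$ intervals of length $h=2\varepsilon L/t$. Since $h\ge\ell$, the Brun--Titchmarsh inequality shows that the number of such primes is
$$\ll\frac{th}{\log\ell}\ll\frac L{\ell\sqrt{\log\ell}}.$$
Consequently, $\gg L/\ell$ primes in $(L/4,L/2]$ satisfy $\delta_p\ge\varepsilon$. For each of them $\lambda v_p\ge\lambda\log2\ge\varepsilon^2/2$. Hence
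$$D(t)\gg\frac{\varepsilon^2L}\ell=\frac{L\log\ell}{\ell^3}.$$

\smallskip
We conclude that (\ref{case1}) holds uniformly in the whole range of $t$. As $V\to\infty$ we have $I_0\to1$, $I_1\to1$ and $I_2\to2$. Since $V$ is arbitrary, (\ref{D}) follows.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{div}, \ref{real} and \ref{which}}

For the lower bounds in the first three theorems, let $y$ be the largest prime such that $N=\prod_{p\le y}p$ does not exceed $x$. Then $\log N=L+O(\ell)$, so
\begin{equation}\label{y}
y=L+O(L/\ell^4),\qquad\omega(N)=\pi(y)=\li L+O(L/\ell^4).
\end{equation}
Put $t_y=\pi/(\log y-1)$. For large $x$ we have $0<t_y\le1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{primorial} with $a=0$ and by (\ref{y}),
\begin{equation}\label{FN}
\log F_N(t_y)=(\log2)\li L-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}.
\end{equation}
In particular, $F_N(t_y)$ exceeds every fixed power of $\log N$ when $x$ is large. Therefore (\ref{lowA}) gives
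\begin{equation}\label{XN}
\log\log X\ge\log F_N(t_y)-O(\ell)\qquad\text{for }X=A_N,\ C_N,\ R_N^+,\ R_N^-.
\end{equation}
This proves the lower bounds. The upper bounds follow from Lemmas \ref{trivial} and \ref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
By Lemma \ref{primorial} with $a=1$ and by (\ref{y}),
$$\log\prod_{p\mid N}\left(1+|1-p^{-it_y}|\right)=(\log3)\li L-\left(\frac{\pi^2}{12}+o(1)\right)\frac L{\ell^3}.$$
The product equals $(3+o(1))^{\omega(N)}$, so it dominates the other terms in (\ref{lowB}). The lower bound follows. The upper bound is again a consequence of Lemmas \ref{trivial} and \ref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The lower bound follows from (\ref{FN}) and (\ref{XN}).

We turn to the upper bound. For $n\ge3$ we have $\Phi_n(-z)=\Phi_{n'}(z)$ for some $n'\in\{n/2,n,2n\}$ with $n'\ge3$. Also, $\Phi_n(z)=\Phi_m(z^{n/m})$, where $m$ is the product of the primes dividing $n$. So it suffices to bound $|U_n(s)|$ for $s>0$ and square free $1<n\le2x$.

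If $\omega(n)\le2$, then $|U_n(s)|\le\log n$. Indeed, $1\le\Phi_p(z)\le p$ on $[0,1]$, and $\Phi_{pq}(z)=\Phi_p(z^q)/\Phi_p(z)$.

Let $\omega(n)\ge3$, and write $n=pqm$ with primes $p$ and $q$. Then $1<m\le x$. By Lemma \ref{mellin} and (\ref{G}), the function $\sigma\mapsto U_n(e^\sigma)$ is continuous and integrable, and its Fourier transform is integrable. Fourier inversion gives
$$|U_n(s)|\le\frac1{2\pi}\int_{-\infty}^\infty G(t)F_n(t)\,dt.$$
Since $|1-p^{-it}|\le|t|\log p$, we have $F_n(t)\le t^2(\log n)^2F_m(t)$. Put $T=L/\ell^{5/2}$. By (\ref{G}),
$$|U_n(s)|\ll L^2\int_{-\infty}^\infty e^{-|t|}F_m(t)\,dt\ll L^2\left(\max_{|t|\le T}F_m(t)+2^{\omega(m)}e^{-T}\right).$$
We bound the first term by Lemma \ref{extremal} and the second by Lemma \ref{omega}, noting that $L/\ell^3=o(T)$. The result is
$$\log|U_n(s)|\le(\log2)\li L-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3},$$
which completes the proof.
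\end{proof}

\begin{proof}[Proof of Theorem \ref{which}]
We take $x=n$ and put $k=\omega(n)$. If $\log\log A_n$ or $\log\log C_n$ is asymptotic to $(\log2)L/\ell$, then $k\ge(1+o(1))L/\ell$ by Lemma \ref{trivial}. Hence $k\sim L/\ell$ by Lemma \ref{omega}.

Conversely, let $k\sim L/\ell$. The required upper bounds are given by Lemma \ref{trivial}. Let $m$ be the product of the primes dividing $n$, so that $A_n=A_m$ and $C_n=C_m$. We have
$$\sum_{p\mid m}\left(\frac{\log p}\ell-1\right)\le\frac L\ell-k=o(k).$$
By (\ref{pnt}), the negative terms of this sum contribute $O(L/\ell^2)=o(k)$. Therefore
\begin{equation}\label{conc}
\sum_{p\mid m}\left|\frac{\log p}\ell-1\right|=o(k).
\end{equation}

Fix $0<\eta<1/10$. We average $\log F_m(t)$ over $\pi/\ell\le t\le(1+\eta)\pi/\ell$, dividing the primes $p\mid m$ into three classes.
\begin{itemize}
\item Suppose that $|\log p/\ell-1|\le\eta$. Then $|t\log p/2-\pi/2|\le4\eta$, so $|1-p^{-it}|\ge2\cos4\eta$. By (\ref{conc}), all but $o(k)$ of the primes are in this class.
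\item Suppose that $p<\sqrt L$. Then $1/\ell\ll t\log p/2\le\pi/2$, so $|1-p^{-it}|\gg1/\ell$. These primes contribute $O(\sqrt L\log\ell)=o(k)$.
\item For each of the remaining $o(k)$ primes, $t\log p/2$ runs over an interval of length at least $\eta\pi/4$. The function $\log|2\sin u|$ is periodic and locally integrable, so its mean over such an interval is $O_\eta(1)$.
\end{itemize}
Hence $\log F_m(t)\ge(\log(2\cos4\eta)+o(1))k$ for some $t\in(0,1]$. By (\ref{lowA}), the same lower bound holds for $\log\log A_m$ and $\log\log C_m$. Since $\eta$ can be arbitrarily small, the proof is complete.
\end{proof}

\section{Concluding remarks}

The large values found above reflect the size of the alternating sums $M_n(u)=\sum_{d\mid n,\,d\le u}\mu(d)$. For a square free $n>1$ with $k$ prime factors, pairing the divisors along the least prime and applying Sperner's theorem gives
$$|M_n(u)|\le\binom{k-1}{\lfloor(k-1)/2\rfloor}$$
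(see the proof of Lemma 2 in \cite{Bzd} for this argument). In the other direction, partial summation gives
$$F_n(t)=\left|t\int_1^nM_n(u)u^{-1-it}du\right|\le|t|(\log n)\max_u|M_n(u)|.$$
Thus (\ref{FN}) and Lemma \ref{omega} show that
$$\log\max_{n\le x}\max_u|M_n(u)|=(\log2)\li L+O(L/\ell^3).$$

We now explain why the third term of $\log\log A(x)$ seems hard to determine. The generalized Riemann hypothesis implies that the least prime quadratic residue modulo a prime $q$ is $O(\log^2q)$, and to our knowledge nothing stronger has been derived from it.

\begin{proposition}
Suppose that for some $\delta>0$ and all large $x$ we have
$$\log\log A(x)\le(\log2)\li L-\delta L/\ell^3.$$
Then the least prime quadratic residue modulo a prime $q\equiv1\pmod4$ is $O(\log q\,(\log\log q)^3)$.
\end{proposition}

\begin{proof}
We use Vaughan's construction with $q$ in place of $5$. Fix $K>1/\delta$, let $q$ be large, and put $y=K\log q\,(\log\log q)^3<q$. Let $\chi$ be the Legendre symbol modulo $q$, and suppose that $\chi(p)=-1$ for all $p\le y$. Put $n=\prod_{p\le y}p$, $k=\pi(y)$ and $\xi=e^{2\pi i/q}$.

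By Dirichlet's class number formula,
$$\sum_{a=1}^{q-1}\chi(a)\log|1-\xi^a|=-2h\log\epsilon,$$
where $h\ge1$ is the class number and $\epsilon\ge(1+\sqrt5)/2$ is the fundamental unit of $\mathbb Q(\sqrt q)$. We also have $\sum_{a=1}^{q-1}\log|1-\xi^a|=\log q$. Since $\chi(d)=\mu(d)$ for $d\mid n$, the formula (\ref{prod}) gives
$$\left|\sum_{a=1}^{q-1}\chi(a)\log|\Phi_n(\xi^a)|\right|=2^{k+1}h\log\epsilon,\qquad\sum_{a=1}^{q-1}\log|\Phi_n(\xi^a)|=0.$$
Hence for some $a$ we have $\log(nA_n)\ge\log|\Phi_n(\xi^a)|\ge2^k/(3q)$.

Take $x=n$. Then $k=\li L+O(L/\ell^4)$ and $\log q\sim L/(K\ell^3)$. Therefore
$$\log\log A_n\ge(\log2)\li L-(1/K+o(1))L/\ell^3,$$
which contradicts the assumption.
\end{proof}

We expect that the real axis is nevertheless extremal to this precision.

\begin{conjecture}
As $x\to\infty$, we have
$$\log\log A(x)=(\log2)\li L-\left(\frac{\pi^2}8+o(1)\right)\frac L{\ell^3}.$$
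\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Bat} P. T. Bateman, \emph{Note on the coefficients of the cyclotomic polynomial}, Bull. Amer. Math. Soc. 55 (1949), 1180--1181.

\bibitem{Bzd} B. Bzd\c{e}ga, \emph{On the height of cyclotomic polynomials}, Acta Arith. 152 (2012), 349--359.

\bibitem{BHM} B. Bzd\c{e}ga, A. Herrera-Poyatos and P. Moree, \emph{Cyclotomic polynomials at roots of unity}, Acta Arith. 184 (2018), 215--230.

\bibitem{E46} P. Erd\H{o}s, \emph{On the coefficients of the cyclotomic polynomial}, Bull. Amer. Math. Soc. 52 (1946), 179--184.

\bibitem{E49} P. Erd\H{o}s, \emph{On the coefficients of the cyclotomic polynomial}, Portugal. Math. 8 (1949), 63--71.

\bibitem{E57} P. Erd\H{o}s, \emph{On the growth of the cyclotomic polynomial in the interval $(0,1)$}, Proc. Glasgow Math. Assoc. 3 (1957), 102--104.

\bibitem{FLW} \'E. Fouvry, C. Levesque and M. Waldschmidt, \emph{Representation of integers by cyclotomic binary forms}, Acta Arith. 184 (2018), 67--86.

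\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{KMW} S. Konyagin, H. Maier and E. Wirsing, \emph{Cyclotomic polynomials with many primes dividing their orders}, Period. Math. Hungar. 49 (2004), 99--106.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.

\bibitem{Moree} P. Moree, \emph{Inverse cyclotomic polynomials}, J. Number Theory 129 (2009), 667--680.

\bibitem{PR} C. Pomerance and N. C. Ryan, \emph{Maximal height of divisors of $x^n-1$}, Illinois J. Math. 51 (2007), 597--604.

\bibitem{Ram} S. Ramanujan, \emph{Highly composite numbers}, Proc. London Math. Soc. (2) 14 (1915), 347--409.

\bibitem{Sanna} C. Sanna, \emph{A survey on coefficients of cyclotomic polynomials}, Expo. Math. 40 (2022), 469--494.

\bibitem{Vau} R. C. Vaughan, \emph{Bounds for the coefficients of cyclotomic polynomials}, Michigan Math. J. 21 (1974), 289--295.

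\end{thebibliography}

\end{document}
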